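\documentclass[11pt]{article}

\usepackage{a4wide,times,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand\ra{\rightarrow}
\newcommand\m{\mathfrak{m}}
\newcommand\mi[1]{\operatorname{mi}({#1})}
\newcommand\reg{\operatorname{reg}}
\newcommand\indeg{\operatorname{indeg}}
\newcommand\rank{\operatorname{rank}}
\newcommand\pd{\operatorname{pd}}
\newcommand\ld{\operatorname{ld}}
\newcommand\im{\operatorname{im}}
\newcommand\Tor{\operatorname{Tor}}

\begin{document}

\begin{center}
{\bf \Large Minimal monomial ideals and componentwise linear resolutions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
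Phan proved that a monomial ideal with a linear resolution is, up to polarization and a common factor, the minimal ideal of its lcm-lattice. We compare an arbitrary monomial ideal with its minimal ideal, by an exact formula for the nonlinearity of each differential. The minimal ideal turns out to have the least linearity defect among all ideals with the same lattice, so it inherits componentwise linearity. Conversely, we classify the componentwise linear monomial ideals with a given lcm-lattice, and show that a linear presentation already forces an ideal to be minimal up to a common factor.
\end{abstract}

\section{Introduction}

We study how linear the resolution of a monomial ideal can be once its lcm-lattice is fixed. The lcm-lattice $LCM(I)$ consists of the least common multiples of sets of minimal generators of $I$. By a theorem of Gasharov, Peeva, and Welker it determines the minimal free resolution up to relabeling (\cite{GPW}), but it does not determine the degrees of the entries. Phan attached to each finite atomic lattice $\hat L$ a {\em minimal ideal} $M(L)$ with that lcm-lattice. He proved that if some $I$ with $LCM(I)\cong\hat L$ has a linear resolution, then $M(L)$ has one too, and $I$ agrees with $M(L)$ up to polarization and a common factor. He also characterized the lattices for which this happens, by Cohen-Macaulayness and a condition on degrees (\cite{Phan}, Theorems 5.2 and 5.8 and Corollary 5.9).

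Varshavsky stated this characterization for all monomial ideals, and found its analogue for ideals with linear quotients generated in one degree (\cite{Varshavsky}). Francisco, Mermin, and Schweig determined which lattices support a pure resolution (\cite{FMS}), and Dorang and McCullough studied Cohen-Macaulay minimal ideals (\cite{DM}). The results on linear and pure resolutions require all generators to have the same degree. Without that requirement the natural notions are componentwise linearity (\cite{HH}) and the linearity defect (\cite{HI}). For Stanley-Reisner ideals the linear part of the resolution is studied in \cite{Yanagawa}, \cite{OY}, and \cite{Katthan}. Recently Hibi and Seyed Fakhari showed that a squarefree ideal is componentwise linear if it becomes so when its variables are raised to positive powers (\cite{HS}); this is a special case of Theorem~\ref{comparison theorem} below.

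In Section~\ref{constructions section} we recall how all ideals with lcm-lattice $\hat L$ arise from $M(L)$ by adjoining extra variables. In Section~\ref{linear section} we measure the nonlinearity of the $i$th differential by numbers $\nu_{i,b}(I)$, $b\in\hat L$, and compute them from the filtration of $\hat L$ by degree. This gives lattice criteria for componentwise linearity and for the linearity defect.

In Section~\ref{inherited section} we prove the main result, Theorem~\ref{comparison theorem}. It writes $\nu_{i,b}(I)$ as $\nu_{i,b}(M(L))$ plus two explicit nonnegative terms, with no hypothesis on $I$. It follows that the linearity defects of the ideals with lattice $\hat L$ are exactly the integers from the linearity defect of $M(L)$ to its projective dimension. Two other natural extensions of Phan's results are false. The minimal ideal need not minimize the number of rows of the Betti table, and componentwise linearity does not correspond to sequential Cohen-Macaulayness of $\hat L$.

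In Section~\ref{classification section} we show that $I$ is componentwise linear if and only if $M(L)$ is and the extra variables satisfy pairwise conditions that do not involve the field. Modulo a regular sequence, a single extra variable then suffices. The same holds for any fixed number of steps of the resolution. In particular, Phan's uniqueness theorem needs only a linear presentation. Finally, in Section~\ref{arbitrary section} we give sharp bounds on the effect of the extra variables of an arbitrary ideal, in terms of its linearity defect and its regularity.

\section{Squarefree Constructions}\label{constructions section}

Fix a field $k$ and a finite atomic lattice $\hat L$ with at least two atoms. Let $L=\hat L-\{\hat0,\hat1\}$ and let $\mi L$ be its set of meet-irreducible elements. Whenever $I$ is a monomial ideal in a polynomial ring $S$ with $LCM(I)\cong\hat L$, we fix an isomorphism, write $f(c)$ for the monomial corresponding to $c\in\hat L$, and set $d_I(c):=\deg f(c)$. For each monomial $u$ there is a largest element $b(u)\in\hat L$ whose monomial divides $u$. Polarization changes neither $\hat L$ nor $d_I$.

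Phan's ideal $M(L)\subset k[x_l:\,l\in\mi L]$ is generated by the monomials $x(a)$ for $a$ an atom, where $x(c)$ is the product of the $x_l$ with $c\nleq l$. The map $c\mapsto x(c)$ is an isomorphism $\hat L\ra LCM(M(L))$ (\cite{Phan}, Theorem 2.1).

\begin{definition}
Let $J\subset k[{\bf x}]$ be a squarefree ideal with lcm-lattice $\hat L$ and monomials $x(c)$; the main case is $J=M(L)$. Let $Z=(z_1,\ldots,z_s)$ be a list of elements of $\hat L-\{\hat1\}$, with repetitions allowed. Take {\em extra variables} $y_1,\ldots,y_s$ and define
$$e(c):=\prod_{j:\ c\nleq z_j}y_j,\qquad J[Z]:=(x(a)e(a):\ a\text{ an atom})\subset k[{\bf x},{\bf y}].$$
\end{definition}

The next lemma is essentially Lemma 2.9 of \cite{Phan}. More general forms appear in \cite{Mapes} and in \cite{IKM}, Theorem 3.4.

\begin{lemma}\label{extension lemma}
The map $c\mapsto x(c)e(c)$ is an isomorphism $\hat L\ra LCM(J[Z])$. After renaming variables and discarding unused ones, every squarefree ideal with lcm-lattice $\hat L$ equals $M(L)[Z]$ for some $Z$.
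\end{lemma}
\begin{proof}
Both $x$ and $e$ take joins to least common multiples, and $x(c)$ divides $x(c')$ only if $c\leq c'$. This gives the first statement. For the second, assign to each variable the largest $z\in\hat L$ whose monomial it does not divide. The variable then divides $f(c)$ exactly when $c\nleq z$. Let $l\in\mi L$ have unique cover $l'$. A variable dividing $f(l')/f(l)$ has $z\geq l$ and $z\ngeq l'$, so $z=l$. Choose one such variable to be $x_l$, and call the variables never chosen $y_1,\ldots,y_s$.
\end{proof}

Let $F$ be the minimal multigraded resolution of $S/I$, indexed so that $F_{-1}=S$ and $F_{\geq0}$ resolves $I$. Choose a homogeneous basis $B_i$ of $F_i$. Each basis element has multidegree $f(c)$ for some $c\in\hat L$, its {\em label}, and we identify $B_0$ with the set of atoms. We apply order relations and functions on $\hat L$ to basis elements through their labels.

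Setting all variables equal to $1$ gives a complex $V$ of vector spaces, called the {\em frame} in \cite{PV}. Let $B_i(b):=\{v\in B_i:\,v\leq b\}$, and let $V(b)\subset V$ be spanned by these sets. Then:
\begin{itemize}
\item[(F1)] $\partial v$ involves only basis elements whose labels are strictly below that of $v$;
\item[(F2)] $V(b)$ is exact if $b\neq\hat0$, and $V_i(\hat0)=0$ for $i\geq0$.
\end{itemize}
We recover $F$ by multiplying the entry of $V$ from $v$ to $v'$ by $f(v)/f(v')$, and the component of $F$ in multidegree $u$ is $V(b(u))$. By (F1) and (F2), this recipe produces the minimal resolution of {\em every} ideal with lcm-lattice $\hat L$ (\cite{GPW}, Theorem 3.3). We fix one frame $V$ for the rest of the paper.

\section{The Linear Part and the Lattice}\label{linear section}

Let $I\subset S$ be a monomial ideal with lcm-lattice $\hat L$, and let $\m$ be the ideal of the variables. The {\em linear part} of $F_{\geq0}$ is obtained by erasing all entries of degree at least two. The {\em linearity defect} $\ld I$ is the largest $i$ for which the linear part has nonzero $i$th homology.

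\begin{definition}
For $i\geq1$ let
$$N_i(I):=\bigoplus_{n\geq0}\frac{\m^{n+1}F_{i-1}\cap\im\partial_i}{\partial_i(\m^nF_i)}.$$
Call $\partial_i$ {\em strict} if $N_i(I)=0$. For $b\neq\hat0$ let $\nu_{i,b}(I)$ be the dimension of $N_i(I)$ in multidegree $f(b)$.
\end{definition}

The $n$th summand is the image of $\Tor_i^S(I,S/\m^{n+1})\ra\Tor_i^S(I,S/\m^n)$. These maps were studied by \c{S}ega, whose Theorem 2.2(b) reads as follows.

\begin{theorem}[\cite{Sega}]\label{sega theorem}
For $n\geq0$, $\ld I\leq n$ if and only if $\partial_i$ is strict for all $i>n$.
\end{theorem}

Let $X(b,t)$ be the order complex of $\{c\in\hat L:\ \hat0<c\leq b,\ d_I(c)\leq t\}$. Let $V(b,t)\subset V(b)$ be spanned by the basis elements with $d_I\leq t$. All homology has coefficients in $k$.

\begin{theorem}\label{lattice theorem}
For $i\geq1$ and $b\neq\hat0$,
$$\nu_{i,b}(I)=\sum_{t\geq0}\rank\Big(\tilde H_{i-1}(X(b,t))\ra\tilde H_{i-1}(X(b,t+1))\Big).$$
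Moreover, $\partial_i$ is strict if and only if $\nu_{i,b}(I)=0$ for all $b\neq\hat0$.
\end{theorem}
\begin{proof}
Let $u$ be a monomial with $b(u)=b$. The component of $\m^nF_i$ in multidegree $u$ is $V_i(b,\deg u-n)$. So the $n$th summand of $N_i(I)$ in that multidegree is
\begin{equation}\label{Q equation}
Q_i(b,t):=\frac{\ker\partial\cap V_{i-1}(b,t)}{\partial V_i(b,t+1)},\qquad t=\deg u-n-1.
\end{equation}
This vanishes for $t<0$, and by (F2) also for $t\geq d_I(b)$. Every $t<d_I(b)$ occurs when $u=f(b)$. Hence $\nu_{i,b}(I)=\sum_{t\geq0}\dim Q_i(b,t)$, and $\partial_i$ is strict if and only if all $Q_i(b,t)$ vanish. Note that $Q_i(b,t)$ is the image of $H_{i-1}(V(b,t))\ra H_{i-1}(V(b,t+1))$.

Now take the augmented chain complex of the order complex of $\hat L-\{\hat0\}$, and label each chain by its largest element. The chains with label $\leq b$ form a cone for $b\neq\hat0$, so the labeled complex gives a multigraded free resolution $C$ of $S/I$. Thus $C$ is the direct sum of $F$ and complexes $0\ra S(-u)\ra S(-u)\ra0$. Pass to the submodule generated in total degrees $\leq t$, and then to multidegree $f(b)$. From $C$ we get the chain complex of $X(b,t)$, from $F$ we get $V(b,t)$, and from the other summands we get exact complexes. Therefore $H_*(V(b,t))\cong\tilde H_*(X(b,t))$, compatibly with the inclusions as $t$ grows.
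\end{proof}

In particular $\nu_{i,b}$, strictness, and the linearity defect are unchanged by polarization.

Let $1\leq p\leq\infty$. An ideal generated in degree $j$ is {\em linear for $p$ steps} if its $i$th syzygies are generated in degree $j+i$ for all $i\leq p$. The case $p=1$ is that of a linear presentation. Say $I$ is {\em componentwise linear for $p$ steps} if, for each $j$, the ideal $I_{\langle j\rangle}$ generated by the forms of degree $j$ in $I$ is linear for $p$ steps. For $p=\infty$ this is componentwise linearity, and the next proposition then amounts to a theorem of R\"omer and Yanagawa (\cite{Romer}, \cite{Yanagawa}).

\begin{prop}\label{steps prop}
$I$ is componentwise linear for $p$ steps if and only if $\partial_i$ is strict for $1\leq i\leq p$. If $I$ is generated in one degree, this holds if and only if $I$ is linear for $p$ steps.
\end{prop}
\begin{proof}
Let $I_{\leq j}$ be generated by the elements of $I$ of degree $\leq j$. The module $I_{\leq j}/I_{\langle j\rangle}$ lives in degrees $<j$, so its $\Tor_i(-,k)$ lives in degrees $<j+i$. By the long exact sequence, $I_{\langle j\rangle}$ is linear for $p$ steps if and only if
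\begin{equation}\label{tor equation}
\Tor_i(I_{\leq j},k)_n=0\qquad\text{for } i\leq p \text{ and } n>j+i.
\end{equation}
This proves the last statement.

Let $F^{[j]}\subset F_{\geq0}$ be the subcomplex spanned, in homological degree $i$, by the basis elements of degree $\leq j+i$. By Equation~\ref{Q equation}, $\partial_i$ is strict if and only if for every $j$ the augmented complex $F^{[j]}\ra I_{\leq j}\ra0$ is exact at $F^{[j]}_{i-1}$. If this holds for all $i\leq p$, then $F^{[j]}_{\leq p}$ is the beginning of a resolution of $I_{\leq j}$, and Equation~\ref{tor equation} follows.

Conversely, assume Equation~\ref{tor equation} and let $F'$ be the minimal resolution of $I_{\leq j}$. Since $I/I_{\leq j}$ is generated in degrees $>j$, the map $\Tor_i(I_{\leq j},k)\ra\Tor_i(I,k)$ is an isomorphism in degrees $\leq j+i$. A graded lift $F'\ra F_{\geq0}$ of the inclusion therefore maps $F'_i$ isomorphically onto $F_i^{[j]}$ for $i\leq p$. This gives the required exactness.
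\end{proof}

\begin{corollary}\label{criterion corollary}
$I$ is componentwise linear if and only if every inclusion $X(b,t)\subset X(b,t+1)$ is zero on $\tilde H_j$ for all $j\geq0$. Otherwise, $\ld I-1$ is the largest $j$ for which one of these maps is nonzero.
\end{corollary}
\begin{proof}
Combine Theorems~\ref{sega theorem} and~\ref{lattice theorem} with Proposition~\ref{steps prop}.
\end{proof}

Following \cite{Varshavsky}, call $LCM(I)$ {\em degree graded} if all atoms have the same degree and $d_I(b)=d_I(c)+1$ whenever $b$ covers $c\neq\hat0$.

\begin{corollary}\label{graded corollary}
$I$ is linear for $p$ steps if and only if $LCM(I)$ is degree graded and $\tilde H_j((\hat0,b))=0$ for all $b\neq\hat0$ and $j<\min(p,\rank b-2)$.
\end{corollary}
\begin{proof}
Suppose $I$ is generated in degree $d$ and has a linear presentation, and let $b$ cover $c\neq\hat0$. By Theorem~\ref{lattice theorem} and Proposition~\ref{steps prop}, all atoms below $b$ lie in one component of $X(b,d+1)$. So there are atoms $a\leq c$ and $a'\leq b$ with $a'\nleq c$ and $d_I(a\vee a')=d+1$. Then $b=c\vee(a\vee a')$ has degree $d_I(c)+1$, and the lattice is degree graded.

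In a degree graded lattice $d_I(b)=d+\rank b-1$. The claim now follows from the formula $\beta_{i,f(b)}(I)=\dim\tilde H_{i-1}((\hat0,b))$ of \cite{GPW}, Theorem 2.1.
\end{proof}

In a degree graded lattice the intervals not containing $\hat0$ are semimodular (\cite{Varshavsky}), and hence Cohen-Macaulay. So the case $p=\infty$ is the characterization of Phan and Varshavsky. For edge ideals and $p=1$, compare \cite{NP}.

One might expect componentwise linear ideals to have sequentially Cohen-Macaulay lattices. In fact their upper intervals are arbitrary.

\begin{example}\label{interval example}
Let $u_1,\ldots,u_r$ minimally generate a monomial ideal $K$, and let $w=w_1\cdots w_r$ be a product of new variables. The ideal $I=(w,\,u_1w/w_1,\ldots,u_rw/w_r)$ has linear quotients $(w_1),\ldots,(w_r)$, so it is componentwise linear (\cite{SZ}). The interval $[w,\hat1]$ of $LCM(I)$ is isomorphic to $LCM(K)$. If $LCM(K)$ is the face lattice of two disjoint edges, this interval is graded and not Cohen-Macaulay. Then $LCM(I)$ is not sequentially Cohen-Macaulay.
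\end{example}

\section{Inherited Properties}\label{inherited section}

In this section $I=J[Z]$. Set $g_j(c):=1$ if $c\nleq z_j$ and $g_j(c):=0$ otherwise, so that $d_I=d_J+g_1+\cdots+g_s$.

For $i\geq0$ and $b\neq\hat0$, an {\em $i$-tree below $b$} is a set $T\subset B_i(b)$ that $\partial$ maps bijectively onto a basis of $\partial V_i(b)$. A $0$-tree is a single atom $a\leq b$. These are higher-dimensional spanning trees in the spirit of \cite{Kalai}; such trees were used to build monomial resolutions in \cite{EMO}. For $g:\hat L\ra\mathbb{N}$ let $\tau_{i,b}(g)$ be the minimum of $\sum_{v\in T}g(v)$ over these trees, and call a tree attaining it {\em $g$-minimal}. Define
$$\varepsilon_{i,b}:=\tau_{i,b}(d_I)-\tau_{i,b}(d_J)-\sum_{j=1}^s\tau_{i,b}(g_j).$$
Then $\varepsilon_{i,b}\geq0$, with equality if and only if a single tree is minimal for all of $d_J,g_1,\ldots,g_s$. Say $Z$ is {\em $i$-admissible} if $\varepsilon_{i,b}=0$ for every $b\neq\hat0$.

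\begin{theorem}\label{comparison theorem}
Let $I=J[Z]$ and $i\geq1$.
\begin{itemize}
\item[(i)] For every $b\neq\hat0$,
$$\nu_{i,b}(I)=\nu_{i,b}(J)+\varepsilon_{i-1,b}+\varepsilon_{i,b}.$$
\item[(ii)] $\partial_i$ is strict for $I$ if and only if it is strict for $J$ and $Z$ is $(i-1)$-admissible.
\end{itemize}
\end{theorem}

Before the proof we record the greedy algorithm for trees. Fix $b$ and $g$. Let $r_i:=\dim\partial V_i(b)$, and let $\rho_i(t)$ be the dimension of the span $W_i(t)$ of $\{\partial v:\,v\in B_i(b),\ g(v)\leq t\}$. If $T$ is an $i$-tree and $v\in B_i(b)-T$, let $\gamma_v$ be the unique cycle in $v+\operatorname{span}T$.

\begin{lemma}\label{greedy lemma}
We have $\tau_{i,b}(g)=\sum_{t\geq0}(r_i-\rho_i(t))$. A tree $T$ is $g$-minimal if and only if $\{\partial v:\,v\in T,\ g(v)\leq t\}$ spans $W_i(t)$ for every $t$. In that case $\gamma_v$ involves only elements $w$ with $g(w)\leq g(v)$.
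\end{lemma}
\begin{proof}
For any tree,
$$\sum_{v\in T}g(v)=\sum_{t\geq0}\#\{v\in T:\,g(v)>t\}\geq\sum_{t\geq0}(r_i-\rho_i(t)),$$
with equality exactly under the spanning condition. A tree satisfying that condition is obtained by extending a basis of $W_i(0)$ to one of $W_i(1)$, and so on. For the last claim take $t=g(v)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{comparison theorem}]
$(i)$: Fix $b$ and put
$$\Phi(g):=\tau_{i-1,b}(g)+\tau_{i,b}(g)-\sum_{v\in B_{i-1}(b)}g(v).$$
The last sum is additive in $g$, so
\begin{equation}\label{phi equation}
\Phi(d_I)-\Phi(d_J)-\sum_j\Phi(g_j)=\varepsilon_{i-1,b}+\varepsilon_{i,b}.
\end{equation}
First take $g=d_I$. By (F2), $\dim V_{i-1}(b)=r_{i-1}+r_i$. Equation~\ref{Q equation} therefore gives
\begin{align*}
\dim Q_i(b,t)&=\dim V_{i-1}(b,t)-\rho_{i-1}(t)-\rho_i(t+1)\\
&=(r_{i-1}-\rho_{i-1}(t))+(r_i-\rho_i(t+1))-\#\{v\in B_{i-1}(b):\,d_I(v)>t\}.
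\end{align*}
Sum over $t\geq0$, using Lemma~\ref{greedy lemma} and $\rho_i(0)=0$. The result is $\nu_{i,b}(I)=\Phi(d_I)-r_i$. In the same way $\nu_{i,b}(J)=\Phi(d_J)-r_i$.

Next take $g=g_j$. The basis elements of $V(b)$ with $g_j=0$ span $V(b\wedge z_j)$. Write $r'_n:=\dim\partial V_n(b\wedge z_j)$. Lemma~\ref{greedy lemma} gives $\tau_{n,b}(g_j)=r_n-r_n'$ for $n=i-1,i$. By (F2),
$$\sum_{v\in B_{i-1}(b)}g_j(v)=\dim V_{i-1}(b)-\dim V_{i-1}(b\wedge z_j)=(r_{i-1}+r_i)-(r'_{i-1}+r'_i).$$
So $\Phi(g_j)=0$, and Equation~\ref{phi equation} is the desired formula.

$(ii)$: Necessity follows from $(i)$. For sufficiency fix $b$, and let $T$ be an $(i-1)$-tree below $b$ that is minimal for $d_J$ and for every $g_j$. No nonzero cycle is supported on $T$. Hence each cycle in $V_{i-1}(b)$ is a combination of the $\gamma_v$ with $v\notin T$ in its own support. By Equation~\ref{Q equation}, it suffices to write each $\gamma_v$ as the boundary of a chain in $V_i(b)$ whose terms have $d_I\leq d_I(v)+1$.

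Let $c$ be the meet of $b$ and all $z_j$ with $v\leq z_j$. Then $v\leq c\leq b$ and $e(c)=e(v)$. By Lemma~\ref{greedy lemma}, applied to the $g_j$ and to $d_J$, the cycle $\gamma_v$ lies in $V_{i-1}(c)$ and its terms have $d_J\leq d_J(v)$. Since $\partial_i$ is strict for $J$, we have $\gamma_v=\partial\eta$ for some $\eta\in V_i(c)$ whose terms $w$ have $d_J(w)\leq d_J(v)+1$. For these terms $e(w)$ divides $e(c)=e(v)$, so $d_I(w)\leq d_I(v)+1$.
\end{proof}

\begin{corollary}\label{inheritance corollary}
Let $I$ be any monomial ideal with lcm-lattice $\hat L$. Then $\nu_{i,b}(M(L))\leq\nu_{i,b}(I)$ for all $i$ and $b$, and $\ld M(L)\leq\ld I$. If $I$ is componentwise linear, or componentwise linear for $p$ steps, then so is $M(L)$.
\end{corollary}
\begin{proof}
Polarize and apply Lemma~\ref{extension lemma} and Theorem~\ref{comparison theorem}$(i)$. The remaining claims follow from Theorem~\ref{sega theorem} and Proposition~\ref{steps prop}.
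\end{proof}

Thus $\hat L$ supports a componentwise linear ideal if and only if Corollary~\ref{criterion corollary} holds for the intrinsic degree function $c\mapsto\#\{l\in\mi L:\,c\nleq l\}$. We can also say exactly which linearity defects occur.

\begin{corollary}\label{range corollary}
An integer $n$ is the linearity defect of a monomial ideal with lcm-lattice $\hat L$ if and only if $\ld M(L)\leq n\leq\pd M(L)$.
\end{corollary}
\begin{proof}
All these ideals have the same projective dimension, so the condition is necessary. For the converse we show that one extra variable raises the linearity defect by at most one.

Let $Z=(z)$, and suppose $\partial_i$ is strict for $J$ for some $i\geq1$. We claim $Z$ is $i$-admissible. Given $b$, start with a $d_J$-minimal $i$-tree $T_0$ below $b\wedge z$, taken empty if $b\wedge z=\hat0$. Extend it to a tree $T$ below $b$ by scanning $B_i(b)$ in order of increasing $d_J$. By Lemma~\ref{greedy lemma}, $T$ is $g_1$-minimal.

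Let $v\in B_i(b)$ have $d_J(v)\leq t$. By construction $\partial v=\partial\alpha+\beta$, where $\alpha$ is a combination of elements of $T-T_0$ with $d_J\leq t$ and $\beta\in\partial V_i(b\wedge z)$. By (F1), the terms of the cycle $\beta=\partial(v-\alpha)$ have $d_J\leq t-1$. Strictness shows that $\beta$ bounds a chain in $V_i(b\wedge z)$ with $d_J\leq t$. So $\beta$ is a combination of the boundaries of elements of $T_0$ with $d_J\leq t$. By Lemma~\ref{greedy lemma}, $T$ is $d_J$-minimal, which proves the claim.

Theorems~\ref{sega theorem} and~\ref{comparison theorem}$(ii)$ now give $\ld J[Z]\leq\ld J+1$. Starting from $M(L)$, adjoin the elements of $\mi L$ one at a time. At the end every variable has been doubled. The linear part then has zero differential, so the linearity defect equals $\pd M(L)$. No value is skipped on the way.
\end{proof}

\begin{example}
Let $\hat L$ be the lattice of flats of four points in general position in the plane. It is geometric, hence Cohen-Macaulay. The ideal $M(L)$ is generated by four cubics whose pairwise least common multiples have degree five, so it has no linear syzygies. By Corollary~\ref{inheritance corollary}, no ideal with lattice $\hat L$ is componentwise linear. So the converse of the implication refuted in Example~\ref{interval example} fails as well.
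\end{example}

Write $\indeg I$ for the least degree of a generator. Phan's Theorem 5.2 says that $\reg M(L)-\indeg M(L)=0$ if $\reg I-\indeg I=0$. The next example shows that this form of the statement has no extension beyond zero.

\begin{example}\label{rows example}
Fix $n\geq1$ and consider the following $5n$ intervals of integers:
$$[0,t]\ \ (0\leq t<n),\qquad \big[1+\lfloor\tfrac{t-n}{2}\rfloor,\,t\big]\ \ (n\leq t<3n),\qquad [t,3n]\ \ (n<t\leq3n).$$
For $1\leq j\leq3n$ exactly one of them ends at $j-1$. Two of them begin at $j$ if $j\leq n$, and one begins at $j$ if $j>n$. Take a variable $x_P$ for each interval $P$, and let $J$ be generated by $m_j:=\prod_{P\not\ni j}x_P$ for $0\leq j\leq3n$. Then $\deg m_j=4n-\min(j,n)$, and $LCM(J)$ is the lattice $\hat L$ of intersections of the intervals. Each $P$ is meet-irreducible, because it is the only interval with its right endpoint or the only one with its left endpoint. Hence $J=M(L)$.

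Let $Z$ list the $n$ intervals $[0,t]$ and let $I=J[Z]$. Every generator of $I$ has degree $4n$. For both ideals the generators dividing a given monomial form an interval, so the path $0,1,\ldots,3n$ supports the minimal resolution (\cite{BPS}, Lemma 2.1). The syzygy of the edge $\{j-1,j\}$ has degree $\deg m_{j-1}+1$ for $J$. For $I$ it has degree $4n+2$ if $j\leq n$ and $4n+1$ otherwise. Therefore
$$\reg I-\indeg I=1,\qquad \reg M(L)-\indeg M(L)=n.$$
\end{example}

\section{Componentwise Linear Ideals}\label{classification section}

We turn to the converse problem. By Lemma~\ref{extension lemma}, the case $J=M(L)$ of the next theorem describes, up to polarization, all componentwise linear monomial ideals with lcm-lattice $\hat L$.

\begin{theorem}\label{classification theorem}
Let $1\leq p\leq\infty$. Then $J[Z]$ is componentwise linear for $p$ steps if and only if $J$ is and the following equivalent conditions hold.
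\begin{itemize}
\item[(i)] For each $b\neq\hat0$ there is an atom $a\leq b$ such that $\deg x(a)\leq\deg x(a')$ and $e(a)$ divides $e(a')$ for all atoms $a'\leq b$.
\item[(ii)] For all $z,z'\in Z$ and all atoms $a,a'$ with $a\leq z$:
\begin{itemize}
\item[(A)] some atom $a''\leq z\wedge(a\vee a')$ has $\deg x(a'')\leq\deg x(a')$;
\item[(B)] if $a'\leq z'$, then $z\wedge z'\wedge(a\vee a')\neq\hat0$.
\end{itemize}
\end{itemize}
\end{theorem}
\begin{proof}
Condition $(i)$ says that $Z$ is $0$-admissible. So necessity follows from Proposition~\ref{steps prop} and Theorem~\ref{comparison theorem}$(ii)$.

Conversely, assume $J$ is componentwise linear for $p$ steps, and suppose $Z$ is $(i-1)$-admissible for some $1\leq i\leq p$. Then $\partial_i$ is strict for $J[Z]$ by Theorem~\ref{comparison theorem}$(ii)$. By Theorem~\ref{comparison theorem}$(i)$, this forces $Z$ to be $i$-admissible. By induction, $0$-admissibility makes $\partial_i$ strict for all $i\leq p$.

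It remains to compare $(i)$ and $(ii)$. Say $b$ {\em meets} $z$ if $b\wedge z\neq\hat0$, and let $\delta(b)$ be the least value of $\deg x(a)$ over atoms $a\leq b$. Condition $(i)$ asks for an atom $a\leq b$ with $\deg x(a)=\delta(b)$ that lies below every $z\in Z$ met by $b$. Taking $b=a\vee a'$ gives (A) and (B).

Now assume (A) and (B), and let $b$ meet $z\in Z$. By (A), $\delta(b\wedge z)=\delta(b)$. By (B), $b\wedge z$ meets every $z'\in Z$ that $b$ meets. Intersecting $b$ with these elements one after another, we reach an element $c\neq\hat0$ below all of them with $\delta(c)=\delta(b)$. An atom of least degree below $c$ satisfies $(i)$.
\end{proof}

Form a graph whose vertices are the $z\neq\hat1$ satisfying (A), with $z$ and $z'$ adjacent when (B) holds. This graph depends only on $\hat L$ when $J=M(L)$. If $M(L)$ is componentwise linear, the componentwise linear squarefree ideals with lattice $\hat L$ are given by the lists supported on its cliques.

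\begin{example}
If $\hat L$ is boolean, then $M(L)=(x_1,\ldots,x_r)$. Condition (A) always holds, and (B) says that $z$ and $z'$ are comparable. We obtain the ideals $(x_1e_1,\ldots,x_re_r)$ with $e_1\mid e_2\mid\cdots\mid e_r$. These are the componentwise linear ideals with minimal Taylor resolution; compare \cite{HHMT}, Theorem 1.5.
\end{example}

For $b\in\hat L$ let $E_b:=(e(a):\,a\leq b\text{ an atom})\subset k[{\bf y}]$. As $k[{\bf y}]$-modules,
\begin{equation}\label{decomposition equation}
J[Z]\cong\bigoplus_uE_{b(u)},\qquad k[{\bf x},{\bf y}]/J[Z]\cong\bigoplus_uk[{\bf y}]/E_{b(u)},
\end{equation}
where $u$ runs over the monomials of $k[{\bf x}]$ and $b(u)$ is taken with respect to $J$.

\begin{corollary}\label{one variable corollary}
Let $I=M(L)[Z]$ with $s\geq1$ be componentwise linear, or just componentwise linear for one step. Then $y_2-y_1,\ldots,y_s-y_1$ is a regular sequence on $k[{\bf x},{\bf y}]/I$, and the quotient is defined by
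$$\big(x(a)\,y_1^{\,d_I(a)-\deg x(a)}:\ a\text{ an atom}\big)\subset k[{\bf x},y_1].$$
In particular, the graded Betti numbers of $I$ are determined by $\hat L$ and the degrees of its atoms.
\end{corollary}
\begin{proof}
By Theorem~\ref{classification theorem}$(i)$, each $E_b$ is zero or generated by one monomial. Any monomial $e\neq1$, together with the differences $y_j-y_1$, is a homogeneous system of parameters of $k[{\bf y}]$. So the differences form a regular sequence on every nonzero summand in Equation~\ref{decomposition equation}.
\end{proof}

The ideal itself is not determined by these data. For instance, let $M(L)=(x_1x_2,\,x_2x_3,\,x_1x_4)$. Both $(x_1x_2,\,y_1x_2x_3,\,y_2x_1x_4)$ and $(x_1x_2,\,y_1x_2x_3,\,y_1x_1x_4)$ are componentwise linear with lattice $\hat L$, and they have the same degrees. When all generators have one degree, however, uniqueness holds under a much weaker hypothesis than in \cite{Phan}.

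\begin{corollary}\label{presentation corollary}
Let $I$ be a monomial ideal with lcm-lattice $\hat L$ that is generated in one degree and has a linear presentation. Then, after renaming variables, its polarization equals $y_1\cdots y_s\cdot M(L)$ for some $s\geq0$. If the generators of $I$ have no common factor, the polarization is $M(L)$.
\end{corollary}
\begin{proof}
The polarization is some $M(L)[Z]$, and it also has a linear presentation. Apply Theorem~\ref{classification theorem}$(i)$ with $p=1$ and $b=\hat1$ to obtain an atom $a$. For every atom $a'$ we have $\deg x(a)\leq\deg x(a')$ and $e(a)\mid e(a')$, while $x(a)e(a)$ and $x(a')e(a')$ have equal degree. Hence $e(a')=e(a)$.
\end{proof}

The ideal $(x_1y_1,x_2y_2)$ shows that a single quadratic relation can destroy the conclusion.

\section{Extra Variables of an Arbitrary Ideal}\label{arbitrary section}

Corollary~\ref{one variable corollary} rests on the fact that a componentwise linear ideal is free over its ring of extra variables. We close with the version of this fact that holds for every squarefree ideal.

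\begin{theorem}\label{flatness theorem}
Let $I=M(L)[Z]$, and let $q$ be the projective dimension of $I$ as a $k[{\bf y}]$-module.
\begin{itemize}
\item[(i)] If $\partial_i$ is strict for even one $i\geq1$, then $q\leq i-1$. In particular $q\leq\ld I$. Equality holds whenever $M(L)$ has a linear resolution.
\item[(ii)] $q\leq\reg I-\indeg I$.
\item[(iii)] Every associated prime of $I$ contains at most $q+1$ extra variables.
\end{itemize}
\end{theorem}
\begin{proof}
By Equation~\ref{decomposition equation}, $q$ is the maximum of $\pd E_b$ over $b\neq\hat0$. Fix $b$. The part of $F_{\geq0}$ of ${\bf x}$-degree $x(b)$ is a free $k[{\bf y}]$-resolution $G$ of $E_b$. The module $G_i$ has basis $B_i(b)$, and the entries of $G$ are those of $V$ multiplied by $e(v)/e(v')$.

$(i)$: By Theorem~\ref{comparison theorem}$(ii)$, some $(i-1)$-tree $T$ below $b$ is minimal for every $g_j$. By Lemma~\ref{greedy lemma}, each term $w$ of a cycle $\gamma_v$ has $e(w)\mid e(v)$. So the images of the elements of $T$ generate the image of $G_{i-1}$. They are independent over $k[{\bf y}]$, since they are independent after setting ${\bf y}=1$. Thus the $(i-1)$st syzygy module of $E_b$ is free. Taking $i=\ld I+1$ gives $q\leq\ld I$.

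If $M(L)$ has a linear resolution, every entry of $F_{\geq0}$ has degree one in ${\bf x}$. The linear part is then obtained by setting ${\bf y}=0$ in the entries. Its $i$th homology is $\Tor_i^{k[{\bf y}]}(I,k)\otimes_kk[{\bf y}]$, so $\ld I=q$.

$(ii)$: We use the standard ghost lemma argument (see \cite{ABIM}). Put $h:=\reg I-\indeg I+1$. Let $G^n\subset G$ be spanned by the $v\in B_i(b)$, $i\geq0$, with $d_I(v)-i<\indeg I+n$. These are subcomplexes, with $G^0=0$ and $G^h=G$. An entry of $F$ between two basis elements of $G^n/G^{n-1}$ has degree one. It is divisible by $x(v)/x(v')\neq1$, so it involves no $y_j$. Hence $G^n/G^{n-1}$ is a complex of vector spaces tensored with $k[{\bf y}]$. It is therefore the sum of a contractible complex and a complex of free modules with zero differential. So any chain map out of it that is zero on homology is null-homotopic.

Let $P$ be the minimal resolution of $E_b$, let $\phi:G\ra P$ be a homotopy equivalence, and let $\pi_n:P\ra P/P_{<n}$ be the projection. We claim that $\pi_n\phi$ is null-homotopic on $G^n$. This is trivial for $n=0$. Assume it for $n-1$ and extend the homotopy to $G^n$. This shows that $\pi_{n-1}\phi|_{G^n}$ is homotopic to a map factoring through $G^n/G^{n-1}$. The projection $P/P_{<n-1}\ra P/P_{<n}$ is zero on homology, because its source has homology only in degree $n-1$. Composing with it proves the claim for $n$.

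Thus $\pi_h$ is null-homotopic, and the identity of $P_h$ has the form $\partial\sigma+\sigma\partial$. Since $P$ is minimal, $P_h=({\bf y})P_h$. So $P_h=0$ and $\pd E_b\leq h-1$.

$(iii)$: Let $\mathfrak p$ be an associated prime of $I$. It is a minimal prime, generated by variables. Let $u$ be the product of the $x_l\notin\mathfrak p$. The generators of $I$ divisible by no $x_l\in\mathfrak p$ are those with $a\leq b(u)$. So the $y_j\in\mathfrak p$ generate a minimal prime of $E_{b(u)}$. Its height is at most $\pd k[{\bf y}]/E_{b(u)}\leq q+1$.
\end{proof}

\begin{example}
All three bounds are attained by $I=(x_1y_1,\ldots,x_ry_r)$. Here $M(L)=(x_1,\ldots,x_r)$ and $q=\ld I=\reg I-\indeg I=r-1$, and $(y_1,\ldots,y_r)$ is an associated prime.
\end{example}

\begin{thebibliography}{99}

\bibitem{ABIM} L.~L. Avramov, R.-O. Buchweitz, S.~B. Iyengar, and C.~Miller. Homology of perfect complexes. {\em Adv. Math.} 223 (2010), 1731--1781.

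\bibitem{BPS} D.~Bayer, I.~Peeva, and B.~Sturmfels. Monomial resolutions. {\em Math. Res. Lett.} 5 (1998), 31--46.

\bibitem{DM} M.~Dorang and J.~McCullough. Properties of LCM lattices of monomial ideals. arXiv:2505.08722.

\bibitem{EMO} J.~Eagon, E.~Miller, and E.~Ordog. Minimal resolutions of monomial ideals. arXiv:1906.08837.

\bibitem{FMS} C.~A. Francisco, J.~Mermin, and J.~Schweig. LCM lattices supporting pure resolutions. {\em Proc. Amer. Math. Soc.} 144 (2016), 2315--2325.

\bibitem{GPW} V.~Gasharov, I.~Peeva, and V.~Welker. The lcm-lattice in monomial resolutions. {\em Math. Res. Lett.} 6 (1999), 521--532.

\bibitem{HH} J.~Herzog and T.~Hibi. Componentwise linear ideals. {\em Nagoya Math. J.} 153 (1999), 141--153.

\bibitem{HHMT} J.~Herzog, T.~Hibi, S.~Murai, and Y.~Takayama. Componentwise linear ideals with minimal or maximal Betti numbers. {\em Ark. Mat.} 46 (2008), 69--75.

\bibitem{HI} J.~Herzog and S.~Iyengar. Koszul modules. {\em J. Pure Appl. Algebra} 201 (2005), 154--188.

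\bibitem{HS} T.~Hibi and S.~A. Seyed Fakhari. Componentwise linear monomial ideals. arXiv:2608.24695.

\bibitem{IKM} B.~Ichim, L.~Katth\"an, and J.~J. Moyano-Fern\'andez. Stanley depth and the lcm-lattice. {\em J. Combin. Theory Ser. A} 150 (2017), 295--322.

\bibitem{Kalai} G.~Kalai. Enumeration of $\mathbb{Q}$-acyclic simplicial complexes. {\em Israel J. Math.} 45 (1983), 337--351.

\bibitem{Katthan} L.~Katth\"an. Linear maps in minimal free resolutions of Stanley-Reisner rings. {\em Mathematics} 7 (2019), 605.

\bibitem{Mapes} S.~Mapes. Finite atomic lattices and resolutions of monomial ideals. {\em J. Algebra} 379 (2013), 259--276.

\bibitem{NP} E.~Nevo and I.~Peeva. $C_4$-free edge ideals. {\em J. Algebraic Combin.} 37 (2013), 243--248.

\bibitem{OY} R.~Okazaki and K.~Yanagawa. Linearity defects of face rings. {\em J. Algebra} 314 (2007), 362--382.

\bibitem{PV} I.~Peeva and M.~Velasco. Frames and degenerations of monomial resolutions. {\em Trans. Amer. Math. Soc.} 363 (2011), 2029--2046.

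\bibitem{Phan} J.~Phan. Minimal monomial ideals and linear resolutions. arXiv:math/0511032.

\bibitem{Romer} T.~R\"omer. {\em On minimal graded free resolutions}. Dissertation, Universit\"at Essen, 2001.

\bibitem{Sega} L.~M. \c{S}ega. On the linearity defect of the residue field. {\em J. Algebra} 384 (2013), 276--290.

\bibitem{SZ} A.~Soleyman Jahan and X.~Zheng. Ideals with linear quotients. {\em J. Combin. Theory Ser. A} 117 (2010), 104--110.

\bibitem{Varshavsky} R.~Varshavsky. Linear quotients, linear resolutions and the lcm-lattice. arXiv:2507.23520.

\bibitem{Yanagawa} K.~Yanagawa. Alexander duality for Stanley-Reisner rings and squarefree $\mathbb{N}^n$-graded modules. {\em J. Algebra} 225 (2000), 630--645.

\end{thebibliography}

\end{document}
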